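# The Exact Noise Threshold for Formulas over Non-Binary Alphabets

Claude

*Autonomous unpublished manuscript*

**Abstract.** When every gate of a computing device can fail, arbitrarily long computations are possible only if the gates are faithful enough. For Boolean formulas, the critical noise level is known for odd fan-in and for fan-in two. For larger alphabets, it has not been determined at any fan-in. How much noise can multivalued logic tolerate?

We consider gates with at most $k$ inputs over $q$ symbols. Each gate outputs its intended symbol with probability $\lambda$ and a uniformly random symbol otherwise. For every $q\ge3$ and $k\ge2$, we determine the exact critical fidelity $\lambda_c$ for formulas. Above it, every $q$-ary function can be computed reliably. At or below it, every formula forgets its deep inputs. For two-input gates, $\lambda_c=\frac12\bigl(1+1/\sqrt{q+1}\bigr)$, so the ternary error rate $1/6$ reached by Tan, Ho, and Chuang is optimal. We also determine the best limiting reliability at every fidelity. It is attained by majority voting with abstention, which needs only three symbols.

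For layered circuits with unrestricted fan-out, we prove that reliable computation requires $k\lambda-1=\Omega(1/\sqrt{q\log q})$ for fixed $k$. Information percolation gives only order $1/q$, and formulas achieve order $1/\sqrt q$.

## 1. Introduction

Von Neumann (1956) showed that unreliable gates can compute reliably if logical operations alternate with majority votes. Later work found exactly how much noise Boolean formulas tolerate: an error rate of $1/6$ for three-input gates (Hajek and Weller 1991), an explicit value for every odd fan-in (Evans and Schulman 2003), and $(3-\sqrt7)/4$ for two-input gates (Evans and Pippenger 1998, Unger 2008).

A wire can also carry more than two symbols. Motivated by multivalued logic, Tan et al. (2023) studied formulas over $q$ symbols under symmetric noise. They showed that three-input gates tolerate error rates below $(q-1)/(q(q+1))$ when $q$ is prime. They also showed that two-input ternary gates tolerate error rates below $1/6$ when the third symbol is used to signal errors, and they describe this value as a conjectured threshold. These results are constructions without matching converses. What is the largest error rate that any formula over $q$ symbols can tolerate?

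The difficulty is that extra symbols allow many designs. A gate can record ties, report several levels of confidence, or change its encoding from one level to the next. A converse must cover all of these at once.

**Model.** We allow every gate with at most $k$ inputs. The noise is described by a *fidelity* $\lambda$, the probability that a gate's output is not replaced by a uniform symbol. The corresponding error rate is $\varepsilon=(1-\lambda)(q-1)/q$. We study formulas, in which each gate is read once, and layered circuits, in which a gate may be read many times.

**Results.** We first determine the threshold for formulas. Let $W_k$ be the sum of $k$ independent steps, each equal to $+1$ or $-1$ with probability $a$ apiece and to $0$ otherwise. Then $\lambda_c$ is the value of $\lambda$ in the unique solution, with $0<a<1/2$, of
$$
\lambda\,\mathbb E[W_k^+]=a,\qquad \lambda\,\mathbb E[(W_k-1)^+]=\frac{1-\lambda}{q}.
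$$
The threshold is the same for Boolean and for $q$-valued functions. It can be far above what earlier constructions reach. For three-input gates, the tolerable error rate is about $0.253$ at $q=3$ and tends to $2/3$ as $q$ grows. The earlier three-input guarantee is $1/6$ at $q=3$ and tends to $0$.

The converse follows two features of a signal: its total variation distance and its largest likelihood ratio. We show that a single gate is extremal for both features at once. This also gives the optimal limiting reliability above the threshold.

We then ask whether reusing gate outputs can help much. For fixed $k$ and large $q$, formulas need $k\lambda-1$ to be of order $q^{-1/2}$. Existing bounds for circuits leave room for order $q^{-1}$. For layered circuits, we close this gap up to a factor of order $\sqrt{\log q}$.

## 2. Literature Review

Three lines of research bear on our results.

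**Noisy formulas.** Pippenger (1988) and Feder (1989) obtained impossibility results by showing that deep inputs are forgotten. The sharp Boolean converses of Hajek and Weller (1991) and Evans and Schulman (2003) compare each wire with a binary symmetric channel. We follow this strategy with a two-parameter comparison channel. Our construction alternates computation and restoration, as von Neumann's does. The use of a spare symbol to signal errors is due to Tan et al. (2023), who proved the positive half of our threshold result for $q=3$, $k=2$. To our knowledge, the converse is new in every case, and the matching construction is new in every other case.

**Comparison of experiments.** Building on Blackwell (1953) and Kairouz et al. (2015), Ghazi and Issa (2023) showed that a pair of distributions with bounded likelihood ratio and bounded total variation can be simulated from a three-point pair. They used this to compose privacy guarantees. Lemma 2 restates their result in the form we need, and we include a short proof. Our contribution is to show that, together with the noise, this comparison has a fixed point that an actual formula attains.

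**Information decay in circuits.** Evans and Schulman (1999) and Polyanskiy and Wu (2017) bound information flow by percolation. Deep inputs are forgotten when $k$ times the contraction coefficient of the noise is below one. For our noise, that coefficient is $q\lambda^2/((q-2)\lambda+2)$ (Gu and Polyanskiy 2020). The resulting necessary condition is
$$
k\lambda\ge 1+\frac{2(1-\lambda)}{q\lambda}.\tag{1}
$$
Makur et al. (2020) study the binary problem on layered networks, and Lee et al. (2026) give contraction bounds for noisy $q$-ary gates through Doeblin curves. We use the erasure comparison of Polyanskiy and Wu, but apply it to blocks of many layers.

## 3. Model

**Noisy gates.** Fix $q\ge3$, $k\ge2$, and $\lambda\in(0,1)$. Let $\Sigma=\{0,\dots,q-1\}$ and
$$
c=\frac{1-\lambda}{q}.
$$
A gate is any function $\Sigma^j\to\Sigma$ with $0\le j\le k$. Independently of all other gates, it is *open* with probability $\lambda$ and outputs its intended value. Otherwise it is *closed* and outputs a uniform symbol. Input variables are noiseless and may be read any number of times.

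A *formula* is a tree of gates, and a bare variable counts as a formula. The *depth* of an occurrence of a variable is the number of gates on its path to the output. We write $\mathrm{TV}$ for total variation distance.

**Definition 1 (Reliability and Advantage).** *Reliable computation is possible* if there is $\gamma>0$ such that, for every $n$, every $f:\Sigma^n\to\Sigma$ has a formula $F$ with
$$
\Pr(F(\alpha)=f(\alpha))\ge\Pr(F(\alpha)=\sigma)+\gamma\qquad\text{for all }\alpha\text{ and all }\sigma\ne f(\alpha).
$$
The *optimal Boolean advantage* is
$$
A_n=\min_f\ \sup_F\ \min_{f(\alpha)\ne f(\alpha')}\mathrm{TV}\bigl(F(\alpha),F(\alpha')\bigr),
$$
where $f$ ranges over the nonconstant functions $\{0,1\}^n\to\{0,1\}$.

Reliable computation implies $A_n\ge\gamma$ for all $n$. If $A_n\to0$, even Boolean computation fails, however the output symbol is decoded.

**Majority with abstention.** Name two symbols $+1$ and $-1$, and read all other symbols as $0$. The *state* of a wire is its law $x=(x_+,x_0,x_-)$ under this reading. Its *bias* is $m(x)=x_+-x_-$, and its mirror image is $\bar x=(x_-,x_0,x_+)$.

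A state is *positive* if $m(x)>0$ and *symmetric* if $m(x)=0$. A positive state has *ratio* $\beta(x)=x_-/x_+$. Positive states correspond bijectively to pairs $(m,\beta)$ with $0\le\beta<1$ and $0<m\le(1-\beta)/(1+\beta)$.

A *sign gate* outputs the sign of the sum of its inputs. At a tie, it outputs a fixed symbol that reads as $0$. Let $T(x)$ be the state of a noisy $k$-input sign gate whose inputs are independent and have state $x$. Let $W_j$ be the random walk started at $0$ with step law $x$, and define
$$
G(x)=\sum_{j=0}^{k-1}\Pr(W_j=0),\qquad H(x)=x_-\sum_{j=0}^{k-1}\Pr(W_j=1).
$$

**Lemma 1 (One-Step Recursion).** *For every state $x$, we have $\Pr(\pm W_k>0)=x_\pm G(x)-H(x)$. Hence*
$$
T(x)_\pm=\lambda G(x)\,x_\pm+c-\lambda H(x).\tag{2}
$$
*Both $G$ and $H$ are polynomials in $x_0$ and $x_+x_-$ with nonnegative coefficients. For fixed $x_0$, the function $H$ is strictly increasing in $x_+x_-$. So is $G$ when $k\ge3$. When $k=2$, we have $G=1+x_0$ and $H=x_+x_-$.*

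By (2), a positive state is fixed by $T$ exactly when $\lambda G=1$ and $\lambda H=c$. We call a positive state *self-sustaining* if $\lambda G\ge1$ and $\lambda H\ge c$.

## 4. Analysis

We begin with the comparison that reduces arbitrary gates to the sign gate. A pair of distributions $(P,Q)$ is *dominated* by a positive state $x$ if $\mathrm{TV}(P,Q)\le m(x)$ and, pointwise, $P\ge\beta(x)Q$ and $Q\ge\beta(x)P$.

**Lemma 2 (Three-Symbol Domination).** *Let $x$ be a positive state with bias $m$ and ratio $\beta>0$. Let $(P_1,Q_1),\dots,(P_j,Q_j)$ be dominated by $x$, where $j\le k$. Put $P^\otimes=\bigotimes_iP_i$ and $Q^\otimes=\bigotimes_iQ_i$. Then every event $E$ satisfies*
$$
P^\otimes(E)-Q^\otimes(E)\le m\,G(x),\qquad \beta P^\otimes(E)-Q^\otimes(E)\le(1-\beta)\,H(x).
$$
*The same bounds hold with $P^\otimes$ and $Q^\otimes$ exchanged. For $k$ copies of $(x,\bar x)$, the event $\{W_k>0\}$ attains both displayed bounds.*

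The last sentence is the reason the threshold is exact. The first bound is attained by accepting the sums above $0$, and the second by accepting the sums above $1$. A sum equal to $1$ contributes nothing to the second expression, so one test attains both.

### 4.1. Formulas

For $a\in[0,1/2]$, let $g(a)$ and $h(a)$ be the values of $G$ and $H$ at the symmetric state $(a,1-2a,a)$. At this state, $\mathbb E[W_k^+]=ag(a)$ and $\mathbb E[(W_k-1)^+]=h(a)$.

**Lemma 3 (Critical Fidelity).** *The equation $g(a)=1+q\,h(a)$ has a unique root $a_c\in(0,1/2)$. Define*
$$
\lambda_c=\lambda_c(q,k)=\frac1{g(a_c)}.\tag{3}
$$

*(i) If $\lambda\le\lambda_c$, no state is self-sustaining.*

*(ii) If $\lambda>\lambda_c$, every symmetric fixed point $y$ of $T$ satisfies $\lambda G(y)>1$.*

Part (ii) says that a small bias grows near a symmetric fixed point. A computation can produce states far from any fixed point, so we also need global convergence.

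**Proposition 1 (Bistability Above the Threshold).** *Suppose $\lambda>\lambda_c$. Then $T$ has a unique positive fixed point $x^*$. Write $m^*=m(x^*)$.*

*(i) Every self-sustaining state has bias at most $m^*$.*

*(ii) $T^n(x)\to x^*$ for every positive state $x$, uniformly on compact sets of positive states.*

By symmetry, states with negative bias converge to $\bar x^*$. These two fixed points will encode true and false. We set $m^*=0$ when $\lambda\le\lambda_c$.

We next bound all other designs. Let $\mathcal P_d$ be the set of pairs of output laws obtained by running any formula on two assignments that differ in one variable, where every occurrence of that variable has depth at least $d$.

**Proposition 2 (Limit on Memory).** *For every $\lambda\in(0,1)$,*
$$
\lim_{d\to\infty}\ \sup_{(P,Q)\in\mathcal P_d}\mathrm{TV}(P,Q)=m^*.
$$

Proposition 2 allows unbalanced trees, a different gate at every node, and any use of the $q$ symbols. In the limit, none of this freedom improves on a regular tree of sign gates. Our main result follows.

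**Proposition 3 (Exact Threshold and Optimal Advantage).** *Let $q\ge3$ and $k\ge2$. Reliable computation by formulas is possible if and only if $\lambda>\lambda_c(q,k)$. Moreover, $A_n\to m^*$ for every $\lambda\in(0,1)$.*

In terms of the error rate, the threshold is $\varepsilon_c=(1-\lambda_c)(q-1)/q$. Computation fails at the threshold itself.

**Corollary 1 (Closed Form and Asymptotics).**

*(i) For $k=2$,*
$$
\lambda_c=\frac12\Bigl(1+\frac1{\sqrt{q+1}}\Bigr),\qquad (m^*)^2=\Bigl(2-\frac1\lambda\Bigr)^2-\frac{4(1-\lambda)}{q\lambda}\quad\text{for }\lambda>\lambda_c.
$$

*(ii) For fixed $k$ and $q\to\infty$, we have $k\lambda_c=1+(k-1)\sqrt{2/(kq)}+O(1/q)$.*

*(iii) For fixed $q$ and $k\to\infty$, we have $\lambda_c\sim\sqrt{\pi/(qk)}$.*

**Example 1 (Small Alphabets).** For $k=3$, we have $g(a)=3-6a+6a^2$ and $h(a)=3a^2-4a^3$. The table compares the exact thresholds with the rates reached by Tan et al. (2023).

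| $(q,k)$ | Earlier construction | Exact $\varepsilon_c$ |
|---|---|---|
| $(3,2)$ | $1/6$ | $1/6$ |
| $(3,3)$ | $1/6$ | $\approx0.253$ |
| $(5,3)$ | $2/15$ | $\approx0.348$ |

As a check, set $q=2$ in the equation of Lemma 3 and take $k$ odd. The root moves to $a=1/2$, and (3) returns the Boolean threshold of Evans and Schulman (2003). ∎

### 4.2. Layered Circuits

A *layered circuit* has layers of gates $L_0,L_1,\dots$, where $L_0$ consists of the output gate. A gate in $L_i$ reads input variables and gates in $L_{i+1}$. Width and fan-out are unrestricted, and all readers of a gate see the same noisy symbol. Every formula is layered. The inputs of a gate may now be dependent, so Lemma 2 no longer applies.

**Proposition 4 (Forgetting in Layered Circuits).** *Let $q\ge\max\{k,3\}$, $J=\lceil10\sqrt{q\ln q/(k-1)}\,\rceil$, and $t=46J$. Suppose*
$$
k\lambda\le1+\frac1{6000}\sqrt{\frac{k-1}{q\ln q}}.
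$$
*If two assignments differ only in a variable that no gate in $L_0,\dots,L_{d-1}$ reads, then the two output laws are within total variation distance $1.2\,(0.96)^{\lfloor d/t\rfloor}$. Consequently, layered circuits cannot compute reliably.*

For fixed $k$, Proposition 4 and Corollary 1(ii) show that the critical value of $k\lambda-1$ is $q^{-1/2+o(1)}$ for layered circuits, as it is for formulas. Bound (1) gives only order $1/q$. We have not optimized the constants, so the improvement applies only to very large $q$.

The exponent has a simple explanation. When $k\lambda$ is close to one, a path of $J$ open gates typically has about $J^2$ closed gates attached to it through open side branches. A random symbol at one of them imitates a given valid message with probability $1/q$. Once $J^2$ is much larger than $q$, a circuit that relays every message also relays many false ones.

## 5. Conclusion

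We have determined the noise threshold and the optimal limiting advantage of formulas for every non-binary alphabet and every fan-in. Three symbols suffice to attain both. Additional symbols help only because they make most errors recognizable.

Several questions remain open. First, our circuit bound assumes layers and leaves a factor of order $\sqrt{\log q}$. We do not know whether circuits and formulas have exactly the same threshold, as Unger (2008) conjectured for two-input Boolean gates. Second, our construction assumes that all gates have exactly the same fidelity, and we have not tried to minimize its size. The threshold under unequal or adversarial error rates may be different.

---

# Appendix: Proofs

### Proof of Lemma 1

A walk that ends at $0$ has equally many up and down steps. A walk that ends at $1$ has one extra up step. This gives the polynomial form, and reflection gives
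$$
x_-\Pr(W_j=1)=x_+\Pr(W_j=-1).
$$
Therefore
$$
\Pr(\pm W_{j+1}>0)-\Pr(\pm W_j>0)=x_\pm\Pr(W_j=0)-x_-\Pr(W_j=1).
$$
Summing over $j<k$ proves the identity, and (2) follows. The term $j=1$ of $H$ is $x_+x_-$. The terms $j=0,1,2$ of $G$ are $1$, $x_0$, and $x_0^2+2x_+x_-$. These give the remaining claims. ∎

### Proof of Lemma 2

*Step 1: Simulation.* Let $(P,Q)$ be dominated by $x$, and let $\delta=\mathrm{TV}(P,Q)\le m$. Define
$$
M=\min(P,Q)-\frac{x_-}{m}\,|P-Q|.
$$
Where $P\ge Q$, we have $M=(x_+Q-x_-P)/m\ge0$. The other case is symmetric. The total mass of $M$ is $x_0+(1-\delta/m)(x_++x_-)$.

Let $\nu_0$ be $M$ normalized, or any distribution if $M=0$. Define the distributions
$$
\nu_\pm=\frac{(\pm(P-Q))^+}{m}+\Bigl(1-\frac\delta m\Bigr)\nu_0.
$$
Then
$$
P=x_+\nu_++x_0\nu_0+x_-\nu_-,\qquad Q=x_-\nu_++x_0\nu_0+x_+\nu_-.
$$
Thus one channel maps $x$ to $P$ and $\bar x$ to $Q$.

*Step 2: The optimal test.* By Step 1, it suffices to bound randomized tests between $x^{\otimes k}$ and $\bar x^{\otimes k}$. The likelihood ratio of the second law to the first is $\beta^{W_k}$. The two suprema are therefore $\mathbb E(1-\beta^{W_k})^+$ and $\mathbb E(\beta-\beta^{W_k})^+$, with expectations under $x$. Both are attained by $\{W_k\ge1\}$. By Lemma 1, they equal
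$$
(x_+G-H)-(x_-G-H)=mG,\qquad \beta(x_+G-H)-(x_-G-H)=(1-\beta)H.
$$
Domination is symmetric in $P$ and $Q$, so the exchanged bounds also hold. ∎

### Proof of Lemma 3

*Step 1: The root.* At a symmetric state, the expected increments of $W_j^+$ and $(W_j-1)^+$ are $a\Pr(W_j=0)$ and $a\Pr(W_j=1)$. Hence $\mathbb E[W_k^+]=ag(a)$ and $\mathbb E[(W_k-1)^+]=h(a)$.

Write $W_k=W^\circ_N$, where $W^\circ$ is a simple random walk and $N\sim\mathrm{Bin}(k,2a)$ is independent of it. By Jensen's inequality, $\mathbb E(W^\circ_n-1)^+$ is nondecreasing in $n$. So $h$ is nondecreasing.

Put $r(n)=\mathbb E|W^\circ_n|/n$. Size-biasing $N$ gives
$$
g(a)=\frac{\mathbb E|W_k|}{2a}=k\,\mathbb E\,r(N'+1),\qquad N'\sim\mathrm{Bin}(k-1,2a).
$$
A sample mean is the average of its leave-one-out means, so $r$ is nonincreasing. Also $r(1)>r(2)$. Hence $g$ is strictly decreasing.

At $a=0$, we have $g=k>1=1+qh$. At $a=1/2$, Lemma 1 gives $g/2-h\le1/2$, so $g\le1+2h<1+qh$. The root therefore exists and is unique. It satisfies $h(a_c)=(1/\lambda_c-1)/q$.

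*Step 2: Part (i).* Suppose $x$ is self-sustaining and $\lambda\le\lambda_c$. Put $a=(x_++x_-)/2$, so that $a^2>x_+x_-$. By Lemma 1,
$$
g(a)\ge G(x)\ge\frac1\lambda\ge g(a_c),\qquad h(a)>H(x)\ge\frac{1/\lambda-1}{q}\ge h(a_c).
$$
The first chain gives $a\le a_c$ and the second gives $a>a_c$, a contradiction.

*Step 3: Part (ii).* By (2), a symmetric fixed point satisfies $a(\lambda g(a)-1)=\lambda h(a)-c$, with $a\ge c>0$. Let $\lambda>\lambda_c$. The left side is positive if $a\le a_c$, and the right side is positive if $a\ge a_c$. In either case both sides are positive. ∎

### Proof of Proposition 1

For a positive state $x$ and $\tau\in(0,1]$, let $x^\tau$ be the state with the same middle entry and bias $\tau m(x)$.

*Step 1: Comparison and uniqueness.* Let $x$ be self-sustaining and let $y$ be a positive fixed point. Note that $y_-\ge c>0$. We claim that $m(x)\le m(y)$ and $\beta(x)\ge\beta(y)$. The proof is a scaling argument of the kind Krasnosel'skii used for concave operators.

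As $\tau\to0$, we have $m(x^\tau)\to0$ and $\beta(x^\tau)\to1$. Take the largest $\tau\le1$ with $m(x^\tau)\le m(y)$ and $\beta(x^\tau)\ge\beta(y)$. Suppose $\tau<1$. Then one of these two inequalities is an equality, and $y$ dominates the pair formed by $x^\tau$ and its mirror image. Lemma 1 gives
$$
H(x^\tau)>H(x)\ge H(y),\qquad G(x^\tau)\ge G(x)\ge G(y),\tag{4}
$$
with $G(x^\tau)>G(x)$ when $k\ge3$.

If the ratios are equal, Lemma 2 applied to $\{W_k>0\}$ gives $H(x^\tau)\le H(y)$, contrary to (4). So the biases are equal and $\beta(x^\tau)>\beta(y)$. Lemma 2 now gives $G(x^\tau)\le G(y)$, which is impossible for $k\ge3$. For $k=2$, apply the identity $x_++x_-=m(1+\beta)/(1-\beta)$ to $x^\tau$ and to $y$. It gives $x_0<y_0$, so $G(x)<G(y)$, again contrary to (4).

This proves the claim. Applying it in both directions shows that there is at most one positive fixed point. It also gives (i) once existence is shown.

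*Step 2: Symmetric orbits converge.* The map $T$ preserves symmetry. On the middle entry $z$ of a symmetric state, it acts by
$$
\psi(z)=\lambda\Phi(z)+(1-\lambda)\Bigl(1-\frac2q\Bigr),
$$
where
$$
\Phi(z)=\Pr(W_k=0)=\frac1{2\pi}\int_0^{2\pi}\bigl(z+(1-z)\cos\varphi\bigr)^k\,d\varphi.
$$
For odd $k$, the map $\psi$ is nondecreasing, so all of its orbits converge.

For even $k$, the function $\Phi$ is convex. Let $z_*=\min\Phi$. The number $N$ of nonzero steps is even with probability $(1+(2z-1)^k)/2\ge1/2$. Also, $\Pr(W_n^\circ=0)$ strictly decreases along even $n$ and equals $\Phi(0)$ at $n=k$. Hence $z_*>\Phi(0)/2$.

Replacing the exponent $k$ by $2$ shows that $z_*\le\Phi(1/3)\le1/3\le1-2/q$. Thus $\psi$ maps $[0,1]$ into $[z_*,1]$. On that interval, convexity gives
$$
\Phi'(z)\ge\frac{\Phi(z_*)-\Phi(0)}{z_*}>\frac{z_*-2z_*}{z_*}=-1.
$$
By the mean value theorem, $\psi$ has no orbit of least period two. A continuous self-map of a compact interval with no such orbit has only convergent orbits (Coppel 1955).

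*Step 3: Monotonicity.* Write $x\succeq y$ if $x_+\ge y_+$ and $x_-\le y_-$. Write $x\succ y$ if both inequalities are strict. The relation $\succeq$ is stochastic order, so the output state of a sign gate with independent inputs is monotone in each input state.

Suppose the gate has at least two inputs, one input state is raised to a different state, and the others have full support. Then the output state rises in the strict sense $\succ$. Indeed, in a monotone coupling the changed input rises from $-1$ or $0$ with positive probability. The other inputs can then make the original sum equal to $0$, and they can also make it equal to $-1$. Note that the output state of every noisy gate has full support.

*Step 4: Global convergence.* Let $x$ be positive, and let $y$ be the symmetric state with $y_0=x_0$. Then $T^nx\succeq T^ny$. By Step 2, $T^ny$ converges to a fixed point $y^\circ=(a,1-2a,a)$. Lemma 3 gives $\lambda G(y^\circ)>1$.

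By (2),
$$
m(T^{n+1}x)=\lambda G(T^nx)\,m(T^nx)>0.
$$
So $T^nx$ cannot converge to $y^\circ$. It therefore has a limit point $x'\succeq y^\circ$ with $x'\ne y^\circ$. Step 3 gives $Tx'\succ y^\circ$, and hence $T^nx\succ y^\circ$ for some $n$.

For small $s>0$, the state $y'=(a+s,1-2a,a-s)$ satisfies $y'\preceq T^nx$. Since $y'_+y'_-=a^2-s^2$, equation (2) gives
$$
T(y')_\pm=a\pm\lambda G(y^\circ)s+O(s^2).
$$
So $Ty'\succeq y'$ for small $s$, and the orbit of $y'$ increases to a positive fixed point. The orbit of $(1,0,0)$ decreases to a fixed point above that one. By Step 1, the two limits are the same point $x^*$. The orbit of $T^nx$ lies between these two orbits, so it converges to $x^*$.

Finally, every state near $x$ lies between $x^{1/2}$ and $(1,0,0)$. Convergence is therefore locally uniform, and hence uniform on compact sets. ∎

### Proof of Proposition 2

Let $m_d$ be the supremum in the statement. Let $\beta_d$ be the largest $\beta\in[0,1]$ such that $P\ge\beta Q$ and $Q\ge\beta P$ for all $(P,Q)\in\mathcal P_d$. Then $m_d$ is nonincreasing, $\beta_d$ is nondecreasing, and $\beta_d\ge c$ for $d\ge1$. The pointwise bound
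$$
|P-Q|\le\frac{1-\beta_d}{1+\beta_d}(P+Q)
$$
gives $m_d\le(1-\beta_d)/(1+\beta_d)$.

Suppose $m_\infty=\lim m_d>0$. Then $(m_d,\beta_d)$ defines a positive state $x^{(d)}$ that dominates every pair in $\mathcal P_d$. These states converge to a positive state $x$ with bias $m_\infty$. We show that $x$ is self-sustaining.

Take $d\ge1$ and $(P,Q)\in\mathcal P_{d+1}$ with $P\ne Q$. The inputs of the output gate are independent, and their pairs of laws lie in $\mathcal P_d$. Let $E_\sigma$ be the event that the gate's intended value is $\sigma$. Then $P(\sigma)=\lambda P^\otimes(E_\sigma)+c$, and likewise for $Q$. Lemma 2 gives
$$
m_{d+1}\le\lambda G(x^{(d)})\,m_d,
$$
$$
\beta_dP(\sigma)-Q(\sigma)\le(1-\beta_d)\bigl(\lambda H(x^{(d)})-c\bigr).
$$
The second inequality also holds with $P$ and $Q$ exchanged.

The first inequality yields $\lambda G(x)\ge1$. Suppose $\lambda H(x)<c$. Then the right side of the second inequality is at most some $-\delta<0$ for all large $d$. Thus $Q\ge(\beta_d+\delta)P$ and $P\ge(\beta_d+\delta)Q$. This forces $\beta_{d+1}\ge\min\{1,\beta_d+\delta\}$ for all large $d$, which contradicts $\beta_d\to\beta(x)<1$.

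So $x$ is self-sustaining. By Lemma 3(i), this is impossible when $\lambda\le\lambda_c$. When $\lambda>\lambda_c$, Proposition 1(i) gives $m_\infty\le m^*$.

For the reverse inequality, use a complete $k$-ary tree of sign gates with the same variable at every leaf, and apply Proposition 1(ii). ∎

### Proof of Proposition 3

*Step 1: The converse.* A formula has at most $k^d$ occurrences of variables at depth at most $d$. If $n>k^d$, some variable has no such occurrence. Flipping that variable changes the parity function, so $A_n\le m_d$. Thus $\limsup A_n\le m^*$. This settles the case $\lambda\le\lambda_c$. Assume from now on that $\lambda>\lambda_c$.

*Step 2: Logic on the fixed points.* Let $B(x,y)$ be the output state of a noisy two-input sign gate with independent inputs in states $x$ and $y$. The state $B(x,\bar x)$ is always symmetric.

Let $w$ be the output state of a noisy $k$-input sign gate with one input in state $x^*$ and the others in state $\bar x^*$. Step 3 in the proof of Proposition 1 gives $\bar x^*\prec w\prec x^*$. Define
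$$
\mathrm{AND}(x,y)=B\bigl(B(x,y),\,B(\bar x^*,w)\bigr).
$$
Strict monotonicity gives
$$
\mathrm{AND}(x^*,x^*)\succ B\bigl(B(x^*,x^*),B(\bar x^*,\bar x^*)\bigr),
$$
$$
\mathrm{AND}(\bar x^*,\bar x^*)\preceq\mathrm{AND}(x^*,\bar x^*)\prec B\bigl(B(x^*,\bar x^*),B(\bar x^*,x^*)\bigr).
$$
Both right-hand states are symmetric. So the output bias is positive when both inputs encode true, and negative in the other three cases.

The remaining operations are simpler. A gate that exchanges $+1$ and $-1$ multiplies the bias by $-\lambda$. A single gate produces bias $\pm\lambda$ for a constant or for a test $\alpha_i=\sigma$.

*Step 3: Arbitrary predicates.* Let $U$ be a small closed neighborhood of $x^*$, and let $\bar U$ be its mirror image. Suppose all encoded inputs in Step 2, including the auxiliary constants, lie in $U$ or $\bar U$ as appropriate. By continuity, the outputs lie in compact sets on which the bias has the correct sign. By Proposition 1(ii), a fixed number of levels of sign gates, applied to independent copies, returns them to $U$ or $\bar U$.

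By induction, every predicate on $\Sigma^n$ has a formula whose state is in $U$ when the predicate holds and in $\bar U$ otherwise. Since $U$ can be arbitrarily small, $A_n\ge x_+^*-x_-^*=m^*$.

*Step 4: Producing a $q$-ary output.* Fix $f:\Sigma^n\to\Sigma$. For each $\sigma\in\Sigma$, let $C_\sigma$ be a two-input sign gate applied to the predicate $f(\alpha)=\sigma$ and to the constant true. Let $V_0$ be a long chain of noisy identity gates fed by a constant.

We first treat the encodings as exact and $V_0$ as exactly uniform. If $\sigma=f(\alpha)$, then $C_\sigma$ has the positive state $B(x^*,x^*)$. Otherwise it has the symmetric state $B(x^*,\bar x^*)=(p,1-2p,p)$, where $p<1/2$.

For $\sigma=0,\dots,q-1$, obtain $V_{\sigma+1}$ from $(V_\sigma,C_\sigma)$ by one noisy gate. With symbols taken modulo $q$, this gate:

- changes $\sigma+1$ to $\sigma$ if $C_\sigma$ reads $+1$;
- changes $\sigma$ to $\sigma+1$ if $C_\sigma$ reads $-1$;
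- copies $V_\sigma$ in all other cases.

Let $e$ be the deviation of the current law from uniform. Noise multiplies $e$ by $\lambda$ at each stage, and we suppress these factors. A stage with symmetric control replaces $(e_\sigma,e_{\sigma+1})$ by
$$
\bigl((1-p)e_\sigma+pe_{\sigma+1},\ \ pe_\sigma+(1-p)e_{\sigma+1}\bigr).
$$
So $e=0$ until stage $\sigma=f(\alpha)$. That stage creates $e_\sigma=\delta$ and $e_{\sigma+1}=-\delta$, where $\delta=m(B(x^*,x^*))/q>0$.

If $f(\alpha)\ge1$, no later stage touches coordinate $f(\alpha)$, and all other coordinates stay nonpositive. If $f(\alpha)=0$, only the last stage touches coordinate $0$ again. Just before it, $e_0=\delta$ and all other coordinates lie in $[-\delta,0]$. Afterward, $e_0$ exceeds every other coordinate by at least $(1-2p)\delta$.

Thus $V_q$ has margin at least $\lambda^q(1-2p)\delta$. The decoder has a fixed number of gates. By continuity, half of this margin survives for a small enough $U$ and a long enough chain, both chosen independently of $f$ and $n$. ∎

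### Proof of Corollary 1

*Part (i).* Here $g(a)=2-2a$ and $h(a)=a^2$, so $a_c=1/(1+\sqrt{q+1})$. The positive fixed point has $x_0=1/\lambda-1$ and $x_+x_-=c/\lambda$. Substitute these into $m^2=(1-x_0)^2-4x_+x_-$.

*Part (ii).* Since $h(a)\ge a^2$ and $g\le k$, we have $a_c=O(q^{-1/2})$. Expanding the definitions gives
$$
g(a)=k-k(k-1)a+O(a^2),\qquad h(a)=\tfrac12k(k-1)a^2+O(a^3).
$$
Hence $a_c=\sqrt{2/(kq)}+O(1/q)$, and (3) gives the claim.

*Part (iii).* By Lemma 1, the equation for $a_c$ can be written as
$$
g(a_c)(qa_c-1)=q\Pr(W_k>0)-1.
$$
The right side is bounded, while $g(a_c)\ge g(1/2)=\mathbb E|W_k^\circ|\to\infty$. So $a_c\to1/q$. The central limit theorem and uniform integrability give $g(a_c)=\mathbb E|W_k|/(2a_c)\sim\sqrt{qk/\pi}$. ∎

### Proof of Proposition 4

Let a uniform bit $\theta$ select one of the two assignments, and let $Y_v$ be the output of gate $v$. Information is measured in nats. Put $\mu=\max\{1,k\lambda\}$. Since $J\le11\sqrt{q\ln q/(k-1)}$, the hypothesis gives $\mu\le1+1/(11t)$. Hence $\mu^t\le1.1$ and $1-\lambda\ge0.45$.

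We use the following contraction inequality (Cohen et al. 1993, Polyanskiy and Wu 2017). If $\theta\to X\to Y$ is a Markov chain and any two rows of the channel $X\to Y$ are within total variation distance $\eta$, then $I(\theta;Y)\le\eta I(\theta;X)$. Applying it conditionally on $V$ gives
$$
I(\theta;V,Y)\le(1-\eta)\,I(\theta;V)+\eta\,I(\theta;V,X)\tag{5}
$$
whenever $Y$ is independent of $(\theta,V)$ given $X$.

*Claim.* Let $S\subseteq L_i$ with $i+t\le d$. There is a probability distribution on sets $R\subseteq L_{i+t}$ such that
$$
I(\theta;Y_S)\le\mathbb E_R\,I(\theta;Y_R),\qquad \mathbb E|R|\le0.92\,|S|.
$$

The claim implies the proposition. Iterating it and using $I(\theta;Y_R)\le|R|\ln2$ bounds the information at the output by $0.92^{\lfloor d/t\rfloor}\ln2$. Pinsker's inequality gives $\mathrm{TV}^2\le2I$, and the stated bound follows. After gates with no path to the output are deleted, the first $d$ layers read a number of variables bounded in terms of $k$ and $d$. Parity therefore cannot be computed reliably.

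It remains to prove the claim. Call $L_{i+j}$ *level* $j$, and let $Z$ be the vector of outputs at level $t$. Each gate at levels $0,\dots,t-1$ has an open or closed mark $\omega_v$ and a uniform replacement symbol $\xi_v$. The pair $(\omega,\xi)$ is independent of $(\theta,Z)$.

A *path* of length $j$ is a sequence of gates $v_0,\dots,v_j$ in which each gate reads the next. It is *active* if $v_0,\dots,v_{j-1}$ are open. It is *full* if it starts in $S$ and has length $t$. For $j\le t$, the expected number of active paths of length $j$ from $S$ is at most $1.1|S|$.

*Step 1: Long active paths are rare.* Let $\rho_n$ be the maximum, over gates, of the probability that an active path of length $n$ starts there. Decreasing events are positively correlated under a product measure (Harris's inequality). Therefore
$$
\rho_{n+1}\le\lambda\bigl(1-(1-\rho_n)^k\bigr).
$$
For $b=1-\rho\in[0,1)$, concavity of $l\mapsto1-b^l$ gives
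$$
\frac1{1-b^k}-\frac1{k\rho}=\frac{\sum_{l=0}^{k-1}(1-b^l)}{k(1-b^k)}\ge\frac{k-1}{2k}.
$$
So $1/\rho_{n+1}\ge1/(\mu\rho_n)+(k-1)/(2\mu)$. Induction yields
$$
(k-1)\rho_n\le\frac{2\mu^n}{n}\le\frac{2.2}{n}\qquad(1\le n\le t).\tag{6}
$$

*Step 2: Isolated gates.* Call a gate $u$ at a level $j\in\{J+1,\dots,2J\}$ *isolated* if both of the following hold:

- Exactly one active path from $S$ ends at $u$. Write $s(u)$ for its starting gate.
- No full active path from $s(u)$ avoids $u$.

A closed gate is *private* to $s\in S$ if it is the endpoint of an active path from $s$ and of no active path from another member of $S$. Order all gates by decreasing level, breaking ties in a fixed way. For isolated $u$, let $D_u$ be the set of gates private to $s(u)$ that come after $u$.

Define a channel $K_u$ as follows. Force $Y_u$ to equal the channel input, resample the symbols $\xi_v$ for $v\in D_u$, keep all other marks and symbols fixed, and output $Y_{s(u)}$. Because $u$ is isolated, this channel does not depend on $Z$. Let $\eta_u$ be the largest total variation distance between two of its rows.

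Let $\Gamma_u$ be the set of gates reached from $s(u)$ by active paths that avoid $u$. Once $Y_u$ is forced, $Y_{s(u)}$ depends only on the forced value and on the marks and symbols in $\Gamma_u$. Moreover, $D_u\subseteq\Gamma_u$. For a gate at level at most $j$, privacy depends only on its own mark and on the marks at levels less than $j$. We obtain the following invariance.

$(\ast)$ *If $u$ is isolated at level $j$, then changing marks outside $\Gamma_u$ at levels $j$ or greater keeps $u$ isolated and leaves $\Gamma_u$ and $\eta_u$ unchanged.*

In particular, $(\ast)$ applies to the mark of $u$ itself.

*Step 3: The channels at some level contract.* Fix $s\in S$. Condition on $\omega$, on $Z$, and on the symbols of all gates that are not private to $s$. The remaining symbols are independent and uniform. By the chain rule, their successive conditional mutual informations with $Y_s$, taken in our order, sum to at most $\ln q$.

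A closed isolated gate $u$ with $s(u)=s$ is private to $s$. Given the earlier symbols, the channel from $\xi_u$ to $Y_s$ is exactly $K_u$. Its mutual information is the average relative entropy of its $q$ rows from their mean. Apply Pinsker's inequality to two rows at distance $\eta_u$. This shows that the mutual information is at least $\eta_u^2/q$. Hence
$$
\mathbb E\Bigl[\sum_{\substack{u\text{ isolated, closed}\\ s(u)=s}}\eta_u^2\ \Big|\ \omega\Bigr]\le q\ln q.
$$
The sum is empty unless an active path of length $J$ starts at $s$. By $(\ast)$, the variable $\eta_u^2\mathbf 1\{u\text{ isolated}\}$ is independent of $\omega_u$. Summing over $s$ therefore gives
$$
\mathbb E\sum_{u\text{ isolated}}\eta_u^2\le\frac{|S|\,\rho_J\,q\ln q}{1-\lambda}.
$$
By (6) and the choice of $J$, one of the $J$ levels contributes at most $(2.2/45)|S|$ to the left side. Fix such a level $j$. Its expected number of isolated gates is at most $1.1|S|$. The Cauchy–Schwarz inequality gives
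$$
\mathbb E\sum_{u\text{ isolated at level }j}\eta_u\le0.232\,|S|.\tag{7}
$$

*Step 4: Construction of $R$.* Call an isolated gate at level $j$ *used* if a full active path passes through it. Distinct used gates have distinct starting gates $s(u)$, so their sets $D_u$ are disjoint. Let $\mathcal E$ consist of $\omega$ and all symbols outside these sets. Then $\mathcal E$ is independent of $(\theta,Z)$, and so $I(\theta;Y_S)\le I(\theta;Y_S\mid\mathcal E)$.

Given $\mathcal E$, the following statements hold.

- For used $u$, the value $Y_u$ is a function of $Z$. Indeed, $u$ is open and all symbols at levels greater than $j$ are known.
- For used $u$, the channel $K_u$ is known, because no gate reached from $s(u)$ is private to another member of $S$. The value $Y_{s(u)}$ is the output of $K_u$ on input $Y_u$. These channels use independent randomness.
- For every other $s\in S$, the value $Y_s$ is a function of $Z$.

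Apply (5) to these channels one at a time. This replaces each $Y_{s(u)}$ by $Y_u$ with probability $\eta_u$, and otherwise discards it. In the second case we say that $u$ is discarded.

Let $R$ be the set of endpoints of full active paths that avoid all discarded gates. Everything retained is determined by $Y_R$, by $\mathcal E$, and by the discard decisions. The last two are jointly independent of $(\theta,Z)$. Hence $I(\theta;Y_S)\le\mathbb E_R\,I(\theta;Y_R)$.

*Step 5: The size of $R$.* Divide the full active paths $\Lambda=(v_0,\dots,v_t)$ into three types.

*Type (a): another full active path has the same endpoint.* The number of endpoints of such paths is at most half the number of full active paths. They contribute at most $0.55|S|$ to $\mathbb E|R|$.

*Type (b): $\Lambda$ is not of type (a), and $u=v_j$ is isolated.* Given $(\omega,\xi)$, the endpoint belongs to $R$ with probability $\eta_u$. The set $\Gamma_u$ contains none of $v_{j+1},\dots,v_t$, since otherwise there would be a second active path to $v_t$.

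For a fixed full path $\Lambda$, consider
$$
\eta_u\,\mathbf 1\bigl\{(v_0,\dots,v_j)\text{ active},\ u\text{ isolated},\ \Gamma_u\cap\{v_{j+1},\dots,v_t\}=\emptyset\bigr\}.
$$
By $(\ast)$, this variable does not depend on the marks of $v_j,\dots,v_{t-1}$. Requiring those gates to be open multiplies its expectation by $\lambda^{t-j}$. Now drop the condition on $\Gamma_u$, sum over the at most $k^{t-j}$ continuations of each initial segment, and then sum over initial segments. Each isolated gate has exactly one active initial segment. By (7), type (b) contributes at most $1.1\cdot0.232|S|\le0.26|S|$.

*Type (c): all remaining paths.* Here $\Lambda$ is the only full active path to $v_t$. So its initial segment is the only active path from $S$ to $v_j$. Since $v_j$ is not isolated, some full active path from $v_0$ avoids $v_j$. That path leaves $\Lambda$ at one of $v_0,\dots,v_{j-1}$. It never meets $\Lambda$ again, since that would give a second active path to $v_t$.

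Thus one of at most $j(k-1)$ gates starts an active path of length $t-j$ that avoids $\Lambda$. This event is independent of the marks on $\Lambda$. By (6), its probability is at most $2.2j/(t-j)\le0.1$. Type (c) therefore contributes at most $0.11|S|$.

Adding the three contributions gives $\mathbb E|R|\le(0.55+0.26+0.11)|S|=0.92|S|$. This proves the claim. ∎
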